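\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amscd}

\newtheorem*{tmnl}{Theorem}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Md}{\mathcal{M}^{\lozenge}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Jb}{\overline{\mathcal{J}}}
\newcommand{\Jd}{\mathcal{J}^{\lozenge}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Ft}{F_{\mathrm{tau}}}
\newcommand{\Rq}{\mathbb{R}q_*}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\pagestyle{plain}
\title{Comparing Extensions of the Double Ramification Cycle by Excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Holmes, Kass and Pagani that the
double ramification cycle obtained by resolving the Abel--Jacobi section is
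the pullback of a Brill--Noether class from a compactified universal
Jacobian. The proof uses no degeneracy loci. Away from the zero section the
Brill--Noether class is the $g$-th Chern class of a vector bundle of rank
$g-1$. It is therefore a multiple of the class of the zero section, and the
multiple can be read off from a single smooth curve.
\end{abstract}

\maketitle

\section{Introduction}

Fix $g,n\geq 1$ and integers $k,a_1,\dots,a_n$ with $\sum a_i=k(2g-2)$. Write
$\M\subset\Mb$ for the moduli stacks of smooth and of stable $n$-pointed
curves of genus $g$, and $\J\to\Mb$ for the universal Jacobian of line bundles
of multidegree zero. The trivial bundle gives a section $e\colon\Mb\to\J$,
with image $E$. Over $\M$ there is also the Abel--Jacobi section
\[
\sigma\colon (C,p_1,\dots,p_n)\longmapsto
\omega_C^{-\otimes k}(a_1p_1+\dots+a_np_n),
\]
and the \emph{double ramification cycle} of $\M$ is $\sigma^*[E]$. In general
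$\sigma$ has indeterminacy along the boundary, so this formula does not
directly define a class on $\Mb$.

Two remedies concern us here. Holmes \cite{holmes} replaces $\Mb$ by a stack
$\Md$ on which $\sigma$ becomes a morphism, and obtains a class
$[DR^\lozenge]$. Alternatively, one replaces $\J$ by one of the compactified
Jacobians $\Jb(\phi)$ of Kass and Pagani \cite{kp2}, and $[E]$ by the
Brill--Noether class $w(\phi)=c_g(-\Rq\Ft)$ of the tautological sheaf. Pulling
back along the rational map $\sigma$ then gives a class $[DR(\phi)]$. Both
constructions are recalled in Section~\ref{background}. Our purpose is to give
a simpler proof of the following result of Holmes, Kass and Pagani \cite{hkp}.

\begin{tmnl}[Theorem~\ref{main}]
The classes $[DR(\phi)]$ and $[DR^\lozenge]$ are equal for every nondegenerate
$\phi$ such that $\Jb(\phi)$ contains $\J$.
\end{tmnl}

As in \cite{hkp}, we show that both classes equal $e^*[\Sigma]$, where
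$\Sigma\subset\J$ is the closure of the image of $\sigma$. The main step is
the identity
\begin{equation}\label{key}
w(\phi)=[E].
\end{equation}
Our argument for it runs as follows. Outside $E$ a stable sheaf has no nonzero
sections, so there $-\Rq\Ft$ is the class of a vector bundle of rank $g-1$,
and its $g$-th Chern class is zero. By excision $w(\phi)=m[E]$ for some number
$m$. On the $g$-th power of a smooth curve both classes have degree $g!$, so
$m=1$.

The earlier proofs of \eqref{key} that we know of all present $E$ as a
degeneracy locus, apply the Thom--Porteous formula, and then determine the
multiplicity of the degeneracy scheme. In \cite[Lemma~6]{hkp} that scheme is
shown to be reduced by combining the Cohen--Macaulay property of determinantal
schemes with the infinitesimal Brill--Noether theory of smooth curves. Closest
to our argument is the earlier one of Dudin \cite[Theorem~3.3]{dudin}, for one
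particular stability condition. He too proves proportionality first, by means
of a two-term complex built from a marked point and the Thom--Porteous
formula. He then finds the constant from the self-intersection of $E$, which
requires the nonvanishing of the Hodge class $\lambda_g$. Degeneracy loci also
underlie the later work of Abreu--Pacini \cite[Section~7]{ap} and
Chiodo--Holmes \cite{ch}, and the recent $K$-theoretic version \cite{kdr}. The
proof below needs no Thom--Porteous formula, no scheme structure on the
Brill--Noether locus, and no information about the Chow ring of $\Mb$.

Two of our ingredients are known, and we prove them again in full. The
statement about sections (Lemma~\ref{sections}) is due to Dudin
\cite[Corollary~3.2]{dudin} and, for general $\phi$, to
\cite[Lemmas~8 and~9]{hkp}. The identification of $\Md$ with the normalization
of $\Sigma$ (Lemma~\ref{normal}) is \cite[Lemma~11]{hkp}. We use it to push
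forward along the finite map $\Md\to\J$. This removes the pushforwards along
nonproper maps in \cite{hkp}, and the auxiliary compactifications and blowups
that justify them. We also note that \eqref{key} is analogous to the formulas
of Ellingsrud--Str{\o}mme \cite{es}, Beauville \cite{beauville} and Markman
\cite{markman} for the diagonal of a moduli space of stable sheaves, where an
Ext complex likewise becomes a vector bundle of small rank off the diagonal.

The ground field is $\mathbb{C}$, and Chow groups have rational coefficients
(but see Remark~\ref{integral}). We use the basic operations of
\cite[Chapters~1--8]{fulton}, as extended to Deligne--Mumford stacks in
\cite{vistoli,kresch}.

\section{Background}\label{background}

\subsection{Holmes' resolution of the Abel--Jacobi section}

The morphism $\J\to\Mb$ is representable, separated, and smooth of relative
dimension $g$. Hence any section of any base change of it is a regular closed
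embedding of codimension $g$.

\begin{df}
A normal Deligne--Mumford stack $T$ over $\Mb$ is \emph{$\sigma$-extending} if
the preimage $T^\circ$ of $\M$ is dense in $T$ and the composite
$T^\circ\to\M\xrightarrow{\sigma}\J$ extends to an $\Mb$-morphism $T\to\J$.
The terminal $\sigma$-extending stack is denoted by $\Md$, and its morphism to
$\J$ by $f$.
\end{df}

Define $Z$ and $h$ by the fiber square
\begin{equation}\label{square}
\begin{CD}
Z @>>> \Md\\
@V{h}VV @VV{f}V\\
\Mb @>{e}>> \J.
\end{CD}
\end{equation}
Thus $h$ is the restriction of $\Md\to\Mb$ to the closed substack
$Z=f^{-1}(E)$. Holmes proved that $\Md$ exists and that $h$ is proper; both
facts will also follow from Lemma~\ref{normal}. The maps $f$ and $e$ induce
sections $\sigma^\lozenge$ and $e^\lozenge$ of $\Jd:=\J\times_{\Mb}\Md$ over
$\Md$. If $E^\lozenge$ is the image of $e^\lozenge$, the refined Gysin
pullback $\sigma^{\lozenge!}[E^\lozenge]$ is a class on $Z$, and Holmes' cycle
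is
\begin{equation}\label{defloz}
[DR^\lozenge]:=h_*\bigl(\sigma^{\lozenge!}[E^\lozenge]\bigr).
\end{equation}

\subsection{Kass--Pagani's compactified Jacobians}

A stability parameter $\phi\in V^0_{g,n}$ attaches a real number to each
irreducible component of each stable pointed curve $C$. These numbers sum to
zero on $C$, and are compatible with isomorphisms and contractions of dual
graphs \cite[Definition~3.2]{kp2}.

Let $Y\subseteq C$ be a subcurve, that is, a union of components, and let
$Y^c$ be the union of the other components. Write $\phi_Y$ for the sum of
$\phi$ over the components of $Y$, and put $\kappa_Y=\#(Y\cap Y^c)$. For a
rank~$1$ torsion-free sheaf $F$ on $C$, let $F_Y$ be $F|_Y$ modulo torsion,
let $\deg_YF=\chi(F_Y)-\chi(\calO_Y)$, and let $\delta_Y(F)$ count the points
of $Y\cap Y^c$ where $F$ is not locally free.

\begin{df}
A rank~$1$ torsion-free sheaf $F$ of degree $0$ on $C$ is \emph{$\phi$-stable}
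if
\begin{equation}\label{stable}
\phi_Y-\frac{\kappa_Y}{2}\;<\;\deg_YF\;<\;
\phi_Y+\frac{\kappa_Y}{2}-\delta_Y(F)
\end{equation}
for all subcurves $\emptyset\neq Y\subsetneq C$. The parameter $\phi$ is
\emph{nondegenerate} if $\deg_YF$ equals neither bound, whatever the choice of
$C$, $Y$ and $F$. It is a \emph{small perturbation of $\underline 0$} if,
moreover, all line bundles of multidegree zero are $\phi$-stable.
\end{df}

This is the stability inequality of \cite{hkp} with the absolute value written
out. For nondegenerate $\phi$, the $\phi$-stable sheaves are parameterized by
a smooth Deligne--Mumford stack $\Jb(\phi)$, whose projection $\overline p$ to
$\Mb$ is representable, proper, and flat of relative dimension $g$
\cite[Corollary~4.4]{kp2}. For a small perturbation of $\underline 0$ the
stack $\J$ is open in $\Jb(\phi)$. Then $e$ gives a section $\overline e$ of
$\overline p$, so $E\cong\Mb$ is an integral closed substack of $\Jb(\phi)$ of
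codimension $g$.

\subsection{The Brill--Noether class and its pullback}

We write $q$ for the projection from any family of curves to its base. Since
$n\geq1$, the universal curve over $\Jb(\phi)$ carries a tautological sheaf
$\Ft$, unique up to a line bundle from the base
(\cite[Corollary~4.3]{kp2}, \cite[Lemma~3.35]{kp1}). Let $\overline\Sigma$ be
the closure of $\sigma(\M)$ in $\Jb(\phi)$. Following \cite{hkp}, set
\begin{equation}\label{defphi}
w(\phi):=c_g(-\Rq\Ft),\qquad
[DR(\phi)]:=\overline p_*\bigl([\overline\Sigma]\cdot w(\phi)\bigr).
\end{equation}

The ambiguity in $\Ft$ is harmless. Indeed, for a virtual bundle $K$ of rank
$g-1$ and a line bundle $N$, the splitting principle gives
\[
c_t(K\otimes N)=\sum_{i\geq0}c_i(K)\,t^i\,\bigl(1+c_1(N)t\bigr)^{g-1-i},
\]
and only the term $i=g$ contributes to the coefficient of $t^g$. So
$c_g(K\otimes N)=c_g(K)$. By cohomology and base change it follows that, if a
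morphism $u$ to $\Jb(\phi)$ classifies a family of sheaves $F$, then
\begin{equation}\label{pullback}
u^*w(\phi)=c_g(-\Rq F).
\end{equation}

\section{Main Result}

For the whole of this section, $\phi\in V^0_{g,n}$ is a nondegenerate small
perturbation of $\underline 0$.

\begin{tm}[Holmes--Kass--Pagani]\label{main}
In the Chow group of $\Mb$ we have $[DR(\phi)]=[DR^\lozenge]$.
\end{tm}

The proof rests on three lemmas.

\begin{lm}\label{sections}
If a $\phi$-stable sheaf $F$ on $C$ has a nonzero section, then
$F\cong\calO_C$.
\end{lm}

\begin{proof}
Let $s\neq0$ be a section. As $F$ is torsion-free, the support of $s$ is a
nonempty subcurve $Y$, and $s$ induces an injection $\calO_Y\to F_Y$ whose
cokernel has length $\deg_YF$. At a point of $Y\cap Y^c$ where $F$ is locally
free, $s$ vanishes, because it is zero on the branch in $Y^c$. Hence
$\deg_YF\geq\kappa_Y-\delta_Y(F)$.

If $Y\neq C$, the upper bound in \eqref{stable} for $F$ now gives
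$\phi_Y>\kappa_Y/2$, whereas the lower bound for $\calO_C$ gives
$\phi_Y<\kappa_Y/2$. So $Y=C$, and the cokernel of $\calO_C\to F$ has length
$\deg F=0$.
\end{proof}

\begin{lm}\label{class}
We have $w(\phi)=[E]$ on $\Jb(\phi)$.
\end{lm}

\begin{proof}
Let $U=\Jb(\phi)\setminus E$. By Lemma~\ref{sections}, the sheaves
parameterized by $U$ have $h^0=0$, and hence $h^1=g-1$. By cohomology and base
change, $-\Rq\Ft$ restricts on $U$ to the class of the vector bundle
$R^1q_*\Ft|_U$, of rank $g-1$. Therefore $w(\phi)|_U=0$. Put $d=\dim E$. The
excision sequence
\[
\mathbb{Q}\cdot[E]=A_d(E)\longrightarrow A_d\bigl(\Jb(\phi)\bigr)
\longrightarrow A_d(U)
\]
is exact (\cite[Proposition~1.8]{fulton}, \cite[Proposition~2.3.6]{kresch}),
so $w(\phi)=m[E]$ for some $m\in\mathbb{Q}$.

To find $m$, fix a smooth pointed curve $C$ in $\M$ and a line bundle $L$ of
degree $g$ on it, and consider
\[
u\colon C^g\longrightarrow\Pic^0(C)\longrightarrow\Jb(\phi),\qquad
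(x_1,\dots,x_g)\longmapsto L(-x_1-\dots-x_g).
\]
The section $E$ meets the fiber $\Pic^0(C)$ transversally in one point, and
the first arrow has degree $g!$ by Jacobi inversion. Thus $\deg u^*[E]=g!$.

On $C\times C^g$, with coordinates $(x;x_1,\dots,x_g)$, let $D_i$ be the
divisor $x=x_i$, and put $L_i=L(-D_1-\dots-D_i)$. Regard $N_i:=L_{i-1}|_{D_i}$
as a line bundle on $D_i\cong C^g$. The family $L_0$ is constant with
$\chi=1$, so the exact sequences $0\to L_i\to L_{i-1}\to N_i\to0$ give
\[
-\Rq L_g=N_1+\dots+N_g-\calO
\]
in $K$-theory. By \eqref{pullback}, $u^*w(\phi)=c_1(N_1)\cdots c_1(N_g)$. The
bundle $N_i$ is pulled back from the first $i$ factors, and on a fiber of
$C^i\to C^{i-1}$ it is $L(-x_1-\dots-x_{i-1})$, of degree $g-i+1$. Integrating
over $x_g$, then over $x_{g-1}$, and so on, we get
$\deg u^*w(\phi)=1\cdot2\cdots g=g!$. Hence $m=1$.
\end{proof}

Recall that $\Sigma$ is the closure of $\sigma(\M)$ in $\J$, with its reduced
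structure.

\begin{lm}\label{normal}
The normalization $\widetilde\Sigma$ of $\Sigma$ is the terminal
$\sigma$-extending stack. In particular $f\colon\Md\to\J$ is finite, and
$f_*[\Md]=[\Sigma]$.
\end{lm}

\begin{proof}
Over $\M$ the section $\sigma$ is a closed embedding, so
$\widetilde\Sigma\to\Mb$ is an isomorphism over $\M$, and the finite map
$\widetilde\Sigma\to\J$ extends $\sigma$. Thus $\widetilde\Sigma$ is
$\sigma$-extending.

Let $T$ be any $\sigma$-extending stack. The projection
$T\times_{\J}\widetilde\Sigma\to T$ is finite, and is an isomorphism over
$T^\circ$. The reduced closure of $T^\circ$ in this fiber product is then
finite and birational over the normal stack $T$, hence isomorphic to $T$. This
yields an $\Mb$-morphism $T\to\widetilde\Sigma$. It is unique, since it is
determined on the dense open $T^\circ$ of the reduced stack $T$, and
$\widetilde\Sigma\to\Mb$ is representable and separated.
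\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{class} and the projection formula,
\begin{equation}\label{first}
[DR(\phi)]=\overline p_*\bigl([\overline\Sigma]\cdot[E]\bigr)
=\overline p_*\,\overline e_*\,\overline e^{\,*}[\overline\Sigma]
=e^*[\Sigma].
\end{equation}
The last step holds because $\overline p\circ\overline e$ is the identity and
$\overline e$ factors through the open substack $\J$, on which
$[\overline\Sigma]$ restricts to $[\Sigma]$.

Refined Gysin maps commute with one another \cite[Theorem~6.4]{fulton}, and
are unchanged by a base change that preserves the codimension of the regular
embedding \cite[Theorem~6.2(c)]{fulton}. So on $Z$ we have
\[
\sigma^{\lozenge!}[E^\lozenge]
=\sigma^{\lozenge!}e^{\lozenge!}[\Jd]
=e^{\lozenge!}\sigma^{\lozenge!}[\Jd]
=e^![\Md],
\]
where $e^!$ is taken in the square \eqref{square}. They also commute with
proper pushforward \cite[Theorem~6.2(a)]{fulton}, so Lemma~\ref{normal} gives
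\begin{equation}\label{second}
[DR^\lozenge]=h_*e^![\Md]=e^*f_*[\Md]=e^*[\Sigma].
\end{equation}
The theorem follows from \eqref{first} and \eqref{second}.
\end{proof}

\begin{rmk}\label{integral}
Every stack whose Chow group appears above is representable over $\Mb$, hence
a quotient stack, and every pushforward is along a proper representable map.
The same proof therefore works in the integral Chow groups of Edidin--Graham
\cite{eg}. There $m$ is an integer, and $m\cdot g!=g!$ again forces $m=1$.
\end{rmk}

\section{Consequences}

As observed in \cite{hkp}, the theorem shows that $[DR(\phi)]$ is the same for
all nondegenerate small perturbations $\phi$ of $\underline 0$. For $k=0$ this
common class is the rubber-map cycle of Li \cite{li} and Graber--Vakil
\cite{gv}, because that cycle equals $[DR^\lozenge]$ by
\cite[Theorem~1.3]{holmes}. Equation~\eqref{second} recovers the description
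of it given in \cite[Remark~13]{hkp}.

The excision argument also applies when $\phi$ is nondegenerate but not small.
Let $W(\phi)\subset\Jb(\phi)$ be the closed locus of sheaves with a nonzero
section. On its complement $-\Rq\Ft$ is still the class of a vector bundle of
rank $g-1$, so $w(\phi)$ is the pushforward of a class on $W(\phi)$. Thus the
support statement of \cite[Lemma~6]{hkp} also holds without any appeal to
degeneracy classes.

\end{document}
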